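\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}

\begin{document}

\title{The improved discrete Hardy inequality by Cauchy--Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the improved discrete Hardy inequality of Keller, Pinchover and
Pogorzelski from one application of the Cauchy--Schwarz inequality and one
telescoping sum. The argument applies directly to all real sequences.
\end{abstract}

\maketitle

The inequality
\begin{equation}\label{eq:hardy}
\sum_{n=1}^{\infty}a_n^2\ \ge\
\sum_{n=1}^{\infty}\frac{(a_1+\dots+a_n)^2}{4n^2}
\end{equation}
for real sequences $(a_n)$ goes back to the work of Hardy and Landau around
1920 (its early history is told in \cite{KMP}). The constant $1/4$ is best
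possible. Nearly a century later, Keller, Pinchover and Pogorzelski
\cite{KPP} found that the weight $1/(4n^2)$ can nevertheless be increased at
every $n$, and in \cite{KPP2} they showed that their weight admits no further
increase.

The proof in \cite{KPP} uses a ground state transform and a Green formula for
weighted graph Laplacians. Krej\v{c}i\v{r}\'{\i}k and \v{S}tampach \cite{KS}
gave a shorter one, the simplest we know of in the literature, by writing the
difference of the two sides as an explicit sum of squares. Another proof is
due to Huang \cite{H}.

In this note we prove the theorem of \cite{KPP} without a transform and
without a remainder identity. We state it in terms of the partial sums
$\varphi(n)=a_1+\dots+a_n$ and write $\N=\{1,2,\dots\}$. The function
$\varphi$ need not be finitely supported, and series of non-negative terms may
take the value $+\infty$.

\begin{theorem}\label{thm:main}
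Put $w(1)=2-\sqrt2$ and, for $n\ge2$,
\begin{equation}\label{eq:w}
w(n)=\sum_{k=1}^{\infty}\binom{4k}{2k}\frac{1}{(4k-1)2^{4k-1}}\,
\frac{1}{n^{2k}}
=\frac{1}{4n^2}+\frac{5}{64n^4}+\frac{21}{512n^6}+\cdots.
\end{equation}
Then $w(n)>1/(4n^2)$ for all $n\in\N$, and every
$\varphi\colon\N\cup\{0\}\to\R$ with $\varphi(0)=0$ satisfies
\begin{equation}\label{eq:main}
\sum_{n=1}^{\infty}\bigl(\varphi(n)-\varphi(n-1)\bigr)^2
\ \ge\ \sum_{n=1}^{\infty}w(n)\varphi(n)^2 .
\end{equation}
\end{theorem}

\begin{rem}
The tools below are not new. Proposition~\ref{pro:CS} is the case $p=2$ of the
calculation by which Knopp \cite{K} proved Hardy's inequality, as described in
\cite[Section~2]{Gao}. Knopp takes binomial coefficients for the auxiliary
sequence $d_n$. The choice $d_n=\sqrt n-\sqrt{n-1}$ is used in the same scheme
by Gadjev \cite{Gad}, who keeps the classical weight, estimates the resulting
sums by integrals, and obtains \eqref{eq:hardy}. The function $\sqrt n$ is the
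ground state of \cite{KPP}, and the formula $w(n)=(d_n-d_{n+1})/\sqrt n$
appears in \cite{KS}. What we add is the observation that Knopp's calculation
with this $d_n$, stopped before any further estimate is made, already proves
\eqref{eq:main}.
\end{rem}

\begin{pro}\label{pro:CS}
Let $(d_n)$ be a sequence of positive numbers decreasing to $0$. Then for
every real sequence $(a_n)$,
\[
\sum_{n=1}^{\infty}(d_n-d_{n+1})\,
\frac{(a_1+\dots+a_n)^2}{d_1+\dots+d_n}
\ \le\ \sum_{k=1}^{\infty}a_k^2 .
\]
\end{pro}

\begin{proof}
By the Cauchy--Schwarz inequality, the fraction is at most
$\sum_{k=1}^{n}a_k^2/d_k$. Hence the left-hand side is at most
\[
\sum_{n=1}^{\infty}(d_n-d_{n+1})\sum_{k=1}^{n}\frac{a_k^2}{d_k}
=\sum_{k=1}^{\infty}\frac{a_k^2}{d_k}\sum_{n=k}^{\infty}(d_n-d_{n+1})
=\sum_{k=1}^{\infty}a_k^2,
\]
where the sums may be interchanged because all terms are non-negative.
\end{proof}

It remains to choose $(d_n)$ and to recognize the weight.

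\begin{proof}[Proof of Theorem~\ref{thm:main}]
The numbers $d_n=\sqrt n-\sqrt{n-1}=1/(\sqrt n+\sqrt{n-1})$ decrease to $0$,
and $d_1+\dots+d_n=\sqrt n$. So Proposition~\ref{pro:CS}, with
$a_n=\varphi(n)-\varphi(n-1)$, gives \eqref{eq:main} with the weight
\[
\frac{d_n-d_{n+1}}{\sqrt n}=2-\sqrt{1-\frac1n}-\sqrt{1+\frac1n}.
\]
For $n=1$ this is $2-\sqrt2>1/4$. For $n\ge2$, add the values at $x=1/n$ and
$x=-1/n$ of the binomial series
\[
1-\sqrt{1-x}=\sum_{j=1}^{\infty}\binom{2j}{j}\frac{x^j}{(2j-1)4^{j}},
\qquad |x|<1 .
\]
The odd terms cancel and the terms with $j=2k$ double, which gives
\eqref{eq:w}. All terms of \eqref{eq:w} are positive and the first is
$1/(4n^2)$, so $w(n)>1/(4n^2)$.
\end{proof}

\begin{rem}
The proof in \cite{KS} starts from the same formula for $w$. It then needs a
completed square with two coefficients depending on $n$, a separate convention
at $n=1$, where one of them is undefined, and a summation by parts for
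finitely supported $\varphi$. Above there is no square to find or to expand,
no boundary term and no support condition: the only estimate is
Cauchy--Schwarz for the sum $a_1+\dots+a_n$. As \cite{KS} is already short,
the saving in length is small, and the identity proved there also yields the
optimality of $w$, which we do not address. We have not had access to the text
of \cite{H} and make no comparison with it.
\end{rem}

\begin{rem}
The argument is no harder for $1<p<\infty$. With $u(n)=d_1+\dots+d_n$,
H\"older's inequality gives
\[
\frac{|a_1+\dots+a_n|^p}{u(n)^{p-1}}\le
\sum_{k=1}^{n}\frac{|a_k|^p}{d_k^{\,p-1}} .
\]
Multiply by $d_n^{\,p-1}-d_{n+1}^{\,p-1}$ and sum as before. The choice
$u(n)=n^{1/q}$, where $q=p/(p-1)$, yields
$\sum_n|a_n|^p\ge\sum_n w_p(n)|a_1+\dots+a_n|^p$ with
\[
w_p(n)=\Bigl(1-\bigl(1-\tfrac1n\bigr)^{1/q}\Bigr)^{p-1}
-\Bigl(\bigl(1+\tfrac1n\bigr)^{1/q}-1\Bigr)^{p-1}.
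\]
This is the inequality of Fischer, Keller and Pogorzelski \cite{FKP}, who also
show that $w_p$ exceeds the classical weight.
\end{rem}

\end{document}
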